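\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\def\bC{{\mathbb C}}
\def\pd{\partial}
\def\pf#1{\medskip\noindent{\bf #1}\ }
\def\sect#1{\bigskip\begin{center}{\bf #1}\end{center}}
\def\rf#1{\smallskip\noindent[#1] }
\begin{document}

\title[Optimal exponents for invariant metrics]{Optimal exponents for invariant metrics on domains with the uniform squeezing property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} {\it On a uniformly squeezing domain in $\bC^n$ with squeezing function $s$, the Bergman metric is at most $s^{-(n+1)}$ times the Carath\'eodory metric, up to a factor polylogarithmic in $\inf s$. The previous exponent was $2n+2$, and $n+1$ is optimal. We also determine the optimal exponent for the K\"ahler-Einstein metric, and for the associated distances, where it is independent of the dimension.}

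\sect{\S0 Introduction}

Liu-Sun-Yau [LSY] and Yeung [Ye] showed that the classical invariant metrics on a uniformly squeezing domain are quasi-isometric. This article asks how large the constants really are. Throughout, $n\geqslant2$, and $B_r$ is the ball of radius $r$ about $0$, with $B=B_1$.

\begin{defi}
For a bounded domain $M\subset\bC^n$ and $x\in M$, let $s_M(x)$ be the supremum of all $r$ for which some holomorphic embedding $\varphi:M\to B$ satisfies $\varphi(x)=0$ and $B_r\subset\varphi(M)$. We call $M$ uniformly squeezing if $\sigma=\inf_Ms_M>0$, and then put $L=\log(e/\sigma)$.
\end{defi}

Let $g_K,g_C,g_B,g_{KE}$ be the Kobayashi, Carath\'eodory, Bergman and K\"ahler-Einstein metrics, regarded as squared lengths. Let $d_K,d_C,d_B,d_{KE}$ be the distances obtained by integrating them.

\begin{theo}
There are constants $C_n,A_n$, depending only on $n$, such that on every uniformly squeezing domain $M\subset\bC^n$,\\
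(a). $g_C\leqslant g_B\leqslant C_nL^{A_n}s_M^{-(n+1)}g_C$,\\
(b). $\frac2{n+1}g_C\leqslant g_{KE}\leqslant C_ns_M^{-2n}g_C$,\\
(c). $d_B,\ d_{KE}\leqslant C_nL\,(\sigma^{-1}d_C+1)$.
\end{theo}

The $(a,b)$-uniform squeezing property of [Ye] gives $\sigma\geqslant a/b$. Since $g_C\leqslant g_K$, we obtain the following improvement of [Ye, Theorem 2(a)].

\begin{coro}
On a domain with the $(a,b)$-uniform squeezing property,
$$g_B\leqslant C_n(b/a)^{n+1}\big(\log(eb/a)\big)^{A_n}g_K.$$
\end{coro}

None of the three exponents in Theorem 1 can be lowered.

\begin{theo}
Fix $n$ and $C,A,\beta>0$. Suppose that one of the following inequalities holds on all uniformly squeezing domains in $\bC^n$.\\
(a). If $g_B\leqslant CL^As_M^{-\beta}g_K$, then $\beta\geqslant n+1$.\\
(b). If $g_{KE}\leqslant CL^As_M^{-\beta}g_K$, then $\beta\geqslant2n$.\\
(c). If $d_B$ or $d_{KE}$ is at most $CL^A\sigma^{-\beta}d_K+C_M$, with $C_M$ depending on $M$, then $\beta\geqslant1$.\\
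(d). If $g_B\leqslant CL^A\sigma^{-\beta}g_K$, then $\beta\geqslant2\lfloor(n-1)/3\rfloor$.
\end{theo}

For $b=1$, the bound for $g_B/g_K$ in [Ye] has order $a^{-(2n+6)}$. The best earlier bound known to us has order $s_M^{-(2n+2)}$ and is due to Deng-Guan-Zhang [DGZ2]. See [DF] and [NT] for estimates adapted to $s_M$ near $1$, and [Zi] for a qualitative extension to a wider class of manifolds. Theorem 1(b) is the usual consequence of the Schwarz lemma, and only its sharpness is new. Theorem 2(b) shows that the pointwise bound $g_{KE}\leqslant n^{n-1}s_M^{-(2n-2)}g_K$, stated in [DGZ2, \S3.2], is incorrect.

The main work is in Theorem 1(a). In squeezing coordinates, Cauchy's inequality bounds the product of $g_B$ and the Bergman kernel by $Cs_M^{-(2n+2)}$. We bound their quotient by a power of $L$, and multiply the two estimates.

The quotient is estimated by extending a divided difference from a subspace of a product domain. Extension from a diagonal is the device used by Demailly-Ein-Lazarsfeld [DEL] for subadditivity. The extension loses a logarithm of the boundary distance. We absorb this loss using an auxiliary polynomial, constructed as in Siegel's lemma, and B\l ocki's inequality, applied in the manner of [BP] and [He]. Related volume estimates for Green sublevel sets appear in [CX].

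Two questions remain open. First, we do not know whether Theorem 1(a) holds without the factor $L^{A_n}$, and so on all bounded pseudoconvex domains. In that generality we obtain only the exponent $2n$ (Proposition 2). Second, for bounds in terms of $\sigma$ alone, we show only that the best exponent lies between $2\lfloor(n-1)/3\rfloor$ and $n+1$.

\sect{\S1 Terminology and preliminaries}

Until \S5, the letters $c,C$ denote positive constants depending only on $n$. Uniformly squeezing domains are pseudoconvex, and the supremum defining $s_M(y)$ is attained by an embedding $\varphi_y$; see [Ye] and [DGZ1].

Let $M$ be bounded and pseudoconvex, let $A^2(M)$ be its Bergman space, and let $K=K_M$ be its Bergman kernel on the diagonal. Then $g_C\leqslant g_B$ [Ha], and
\begin{equation}
K(x)\,g_B(x,v)=\sup\{|df(x)v|^2:\ f\in A^2(M),\ \|f\|\leqslant1,\ f(x)=0\}.
\end{equation}

The metric $g_{KE}$ is normalized by $(n+1)g_{i\bar j}=u_{i\bar j}$, where $u=\log\det(g_{i\bar j})$. On $B$ we have $e^u=(1-|z|^2)^{-n-1}$. By [CY] and [MY], $u$ decreases when the domain grows. It is the limit of the corresponding functions $u_\nu$ of an exhaustion by smooth strictly pseudoconvex domains, and each $u_\nu$ tends to $+\infty$ at the boundary of its domain.

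We write $G_w$ for the pluricomplex Green function of $M$ with pole $w$. It is the largest negative plurisubharmonic function that is at most $\log|z-w|+O(1)$ near $w$. We use four known results.

\begin{prop}
(a). {\rm([OT])} Let $U\subset B_2$ be open and pseudoconvex in $\bC^N$, and let $V$ be a linear subspace. Every $h\in A^2(U\cap V)$ has an extension to $U$ of norm at most $C_N\|h\|$.\\
(b). {\rm([Ch], [He]; see also [BL])} $K_{\{G_w<-1\}}(w)\leqslant CK_M(w)$.\\
(c). {\rm([Bl])} If $\phi\leqslant0$ is bounded and plurisubharmonic on $M$, then
$$\int_M|G_w|^n(dd^c\phi)^n\leqslant C\|\phi\|_\infty^{n-1}|\phi(w)|.$$
(d). {\rm(Uniform Skoda integrability, [Ze])} If $h<0$ is plurisubharmonic on $B$ and $\sup_{B_{3/4}}h\geqslant-1$, then $\int_{B_{1/2}}e^{-ch}\leqslant C$.
\end{prop}

Part (c) is usually stated for hyperconvex domains. It passes to $M$ by exhaustion and monotone convergence.

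When $0\in M\subset B$, we put
$$\delta(z)=\mathrm{dist}(z,\pd M),\qquad\psi=\log(e/\delta)\geqslant1,\qquad\Omega=\{G_0<-1\}.$$
The open set $\Omega$ is pseudoconvex. Also $g_C(0,v)\geqslant|v|^2$.

\sect{\S2 The Bergman metric and the Bergman kernel}

\begin{lemm}
Let $0\in M\subset B$ be pseudoconvex. Suppose that $\Lambda\geqslant1$ and that $\int_\Omega|f|^2\psi\leqslant\Lambda\|f\|^2$ for all $f\in A^2(M)$. Then $g_B(0,v)\leqslant C\Lambda K(0)|v|^2$.
\end{lemm}

\pf{Proof} After a rotation and scaling of $v$, take $v=\pd/\pd z_1$, and write $z=(z_1,z')$. Let $\|f\|\leqslant1$. On $Y=\{(z,w)\in\Omega\times\Omega:z'=w'\}$, the function
$$Q(z,w)=\frac{f(z)-f(w)}{z_1-w_1}$$
is holomorphic, and $Q(0,0)=\pd_1f(0)$. We claim that $\int_Y|Q|^2\leqslant C\Lambda$.

Consider first the pairs with $|z_1-w_1|\geqslant\frac14\max(\delta(z),\delta(w))$. By symmetry they contribute at most
$$C\int_\Omega|f(z)|^2\int_{\delta(z)/4\leqslant|\zeta|\leqslant2}\frac{dA(\zeta)}{|\zeta|^2}\,dV(z)\leqslant C\int_\Omega|f|^2\psi\leqslant C\Lambda.$$

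For the other pairs we may assume $|z_1-w_1|<\delta(z)/4$. Let $U_z$ be the ball of radius $\delta(z)/2$ about $z$. Cauchy's inequality gives $|Q|^2\leqslant C\delta(z)^{-2n-2}\int_{U_z}|f|^2$. These pairs therefore contribute at most
$$C\int_M\delta(z)^{-2n}\int_{U_z}|f|^2\,dV(z).$$
This is at most $C$ by Fubini's theorem, because $y\in U_z$ implies $\frac23\delta(y)\leqslant\delta(z)\leqslant2\delta(y)$ and $|z-y|\leqslant\delta(y)$. The claim follows.

Extend $Q$ to $\Omega\times\Omega$ by Proposition 1(a), and evaluate at $(0,0)$. With Proposition 1(b), this gives
$$|\pd_1f(0)|^2\leqslant C\Lambda K_\Omega(0)^2\leqslant C\Lambda K(0)^2.$$
Now apply (1). \qed

\medskip
The next bound needs no uniform squeezing. It can also be derived from Skoda's division theorem [Sk].

\begin{prop}
On every bounded pseudoconvex domain, $g_B\leqslant Cs_M^{-2n}g_C$.
\end{prop}

\pf{Proof} Assume $B_s\subset M\subset B$, and let $\|f\|\leqslant1$ and $f(0)=0$. For a unit vector $\theta$, put $M_\theta=\{\zeta\in\bC:\zeta\theta\in M\}$ and $h(\zeta)=f(\zeta\theta)/\zeta$. By Proposition 1(a),
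$$|df(0)\theta|^2\leqslant CK(0)\int_{M_\theta}|h|^2\leqslant CK(0)s^{-2n}\int_{M_\theta}|f(\zeta\theta)|^2|\zeta|^{2n-2}.$$
The second inequality is clear on $|\zeta|\geqslant s$, and follows from the power series of $h$ on $|\zeta|<s$. Averaging over $\theta$ gives $|df(0)|^2\leqslant CK(0)s^{-2n}$, and (1) applies. \qed

\sect{\S3 Decay of the Green function}

In this section $M$ is uniformly squeezing and $B_\sigma\subset M\subset B$. We verify the hypothesis of Lemma 1 with $\Lambda$ polynomial in $L$. Put $\kappa=1/(2n^2)$ and $\alpha=\kappa^n$.

The first step says that a map with small Jacobian sends some ball very close to an algebraic hypersurface of comparatively low degree.

\begin{lemm}
Let $\Psi:B\to B$ be holomorphic, with $|\det\Psi'|\leqslant e^{-N_0}$ on $B_{1/2}$ for some $N_0\geqslant1$. Then there are a number $T\geqslant N_0^{\kappa^{n-1}}$, a ball $B_\rho(p)\subset B_{3/4}$ with $|p|\leqslant\frac12$, and a polynomial $P$ of degree at most $d$, such that
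$$\log\frac1\rho\leqslant CT^\kappa,\qquad1\leqslant d\leqslant CT^{1-1/n},\qquad\sup_{B_2}|P|=1,$$
and $|P\circ\Psi|\leqslant2e^{-T}$ on $B_\rho(p)$.
\end{lemm}

\pf{Proof} For $0\leqslant r\leqslant n$, let $m_r$ be the largest modulus of an $r\times r$ minor of $\Psi'$ on $\{|\xi|\leqslant r/(2n)\}$, with $m_0=1$. Put $t_r=N_0^{\kappa^{n-r}}$. Let $r<n$ be maximal with $m_r\geqslant e^{-t_r}$, and set $T=t_{r+1}$ and $t=t_r=T^\kappa$. Then $m_{r+1}\leqslant e^{-T}$.

After permuting coordinates, the minor $J_r=\det(\pd_j\Psi_i)_{i,j\leqslant r}$ has modulus at least $e^{-t}$ at some $p$ with $|p|\leqslant r/(2n)$. Here $J_0=1$. The first and second derivatives of $\Psi$ are bounded by $C$ on $B_{3/4}$. So for a small $c_1$, on the ball $U=B_{c_1e^{-t}}(p)$ we have $|J_r|\geqslant e^{-t}/2$, and all $(r+1)$-minors have modulus at most $e^{-T}$.

Let $\rho=c_2e^{-2t}$ and $\xi\in B_\rho(p)$. Consider the vector field on $U$
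$$X=\sum_{j>r}(p_j-\xi_j)\pd_j+\sum_{i\leqslant r}a_i\pd_i,$$
where the functions $a_i$ are determined by $X\Psi_1=\dots=X\Psi_r=0$. By Cramer's rule $|X|\leqslant Ce^t\rho$. For $l>r$, the function $X\Psi_l$ is a sum of terms $\pm(p_j-\xi_j)J_r^{-1}$ times an $(r+1)$-minor. Hence $|X\Psi|\leqslant Ce^{t-T}\rho$.

If $c_2$ is small, the trajectory of $X$ from $\xi$ stays in $U$ until time $1$. It ends at a point $\xi^*$ of the affine space $\Sigma=\{\xi_j=p_j\text{ for }j>r\}$, with
$$|\xi^*-p|<\tfrac16,\qquad|\Psi(\xi)-\Psi(\xi^*)|\leqslant e^{-T}.$$

Let $N=\lceil T\rceil$. Vanishing of $P\circ\Psi|_\Sigma$ to order $N$ at $p$ imposes at most $N^{n-1}$ linear conditions on $P$. The polynomials of degree at most $d$ form a space of dimension greater than $d^n/n!$. So there is a nonzero solution with $d\leqslant CT^{1-1/n}$, which we normalize by $\sup_{B_2}|P|=1$. The Schwarz lemma on $\Sigma\cap B_{1/2}(p)$ gives $|P(\Psi(\xi^*))|\leqslant3^{-N}\leqslant e^{-T}$. Since $P$ is $1$-Lipschitz on $B$, the lemma follows. \qed

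\medskip
For $y\in M$, define $\Psi_y:B\to M$ by $\Psi_y(\xi)=\varphi_y^{-1}(\sigma\xi)$. Put $U_y=\Psi_y(B_{1/2})$ and $\psi_y=\sup_{U_y}\psi<\infty$.

\begin{lemm}
There is $C_0=C_0(n)$ such that, whenever $\psi_y^\alpha\geqslant C_0L^2$,
$$\sup_{\Psi_y(B_{3/4})}G_0\geqslant-CL^3\psi_y^{-\alpha}.$$
\end{lemm}

\pf{Proof} Let $J=\det\Psi_y'$. For $|\xi|\leqslant\frac12$, we have $\|\Psi_y'(\xi)^{-1}\|\leqslant C/|J(\xi)|$, and the second derivatives of $\Psi_y$ are bounded on $B_{3/4}$. The inverse function theorem therefore gives $\delta(\Psi_y(\xi))\geqslant c|J(\xi)|^2$. So $|J|\leqslant Ce^{-\psi_y/2}$ somewhere on $\overline B_{1/2}$.

Since $J$ has no zeros, $\log(C/|J|)$ is positive and harmonic on $B_{3/4}$. Harnack's inequality gives $|J|\leqslant e^{-c\psi_y}$ on $B_{1/2}$ when $C_0$ is large. Apply Lemma 2. Then $T^\kappa\geqslant c\psi_y^\alpha$, and in particular $T$ is large.

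Put $U=\Psi_y(B_\rho(p))$ and $\chi=\frac1d\log|P|$. Then $\chi\leqslant0$ on $M$ and $\chi\leqslant-c_3T^{1/n}$ on $U$. The Bernstein-Walsh inequality $\sup_{B_2}|P|\leqslant(16/\sigma)^d\sup_{B_{\sigma/8}}|P|$ gives a point $w$ with $|w|\leqslant\sigma/8$ and $\chi(w)\geqslant-CL$.

The function
$$\phi_0=\log\big(|\sigma^{-1}\varphi_y-p|^2+\rho^2\big)-\log(4/\sigma^2)$$
is plurisubharmonic on $M$. It satisfies $-H\leqslant\phi_0\leqslant0$, where $H=\log(4/(\sigma\rho)^2)\leqslant CLT^\kappa$. Its Monge-Amp\`ere mass on $U$ is a positive constant depending only on $n$. Let
$$\phi=\max\big(\phi_0,\ Hc_3^{-1}T^{-1/n}\chi\big).$$
Then $\phi=\phi_0$ on $U$, $\|\phi\|_\infty\leqslant H$, and $|\phi(w)|\leqslant CHLT^{-1/n}$. Proposition 1(c) gives $\inf_U|G_w|^n\leqslant CH^nLT^{-1/n}$. Since $1/n^2=2\kappa$, some $z_*\in U$ satisfies
$$|G_w(z_*)|\leqslant CL^2T^{-\kappa}\leqslant CL^2\psi_y^{-\alpha}.$$
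For large $C_0$ this is less than $\frac12$.

It remains to move the pole. Since $B_{7\sigma/8}(w)\subset M$, we have $G_w\leqslant\log\frac37<-\frac12$ on $\overline B_{\sigma/4}$. Thus $z_*\notin\overline B_{\sigma/4}$, and $4LG_w<\log|z|$ near the sphere $|z|=\sigma/4$. The function equal to $\log|z|$ on $\overline B_{\sigma/4}$ and to $\max(\log|z|,4LG_w)$ elsewhere is therefore negative and plurisubharmonic. It is at most $G_0$, so $G_0(z_*)\geqslant4LG_w(z_*)$. \qed

\begin{prop}
For all $f\in A^2(M)$, $\ \int_\Omega|f|^2\psi\leqslant CL^{4/\alpha}\|f\|^2$.
\end{prop}

\pf{Proof} Let $S=\{z\in\Omega:\psi(z)^\alpha>C_1L^4\}$, where $C_1\geqslant C_0$ is chosen below. It suffices to prove $\int_S|f|^2\psi\leqslant C\|f\|^2$. We first show that
\begin{equation}
\int_{S\cap U_y}K\psi\leqslant C\sigma^{4n}\qquad\text{for all }y\in M.
\end{equation}

If $S$ meets $U_y$, then $\psi_y^\alpha>C_1L^4$. By Lemma 3 and Proposition 1(d), the set $\{G_0\circ\Psi_y<-1\}\cap B_{1/2}$ has volume at most $C\exp(-c\psi_y^\alpha/L^3)$. Also $(K\circ\Psi_y)|\det\Psi_y'|^2\leqslant K_B\leqslant C$ on $B_{1/2}$. Put $R=\psi_y^{\alpha/4}$, so that $R\geqslant C_1^{1/4}L$. The integral in (2) is at most
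$$CR^{4/\alpha}\exp(-cR^4/L^3)\leqslant C\exp\big((4/\alpha-cC_1^{3/4})R\big).$$
For large $C_1$ this is at most $Ce^{-4nL}$, which proves (2).

Now let $V_z=\{y:d_K(y,z)<\sigma/4\}$. Since holomorphic maps decrease $d_K$,
$$\varphi_z^{-1}(B_{\sigma^2/8})\subset V_z\subset U_z.$$
Comparing $B_{\sigma^2/8}$ with $B$, we see that the Bergman kernel of the first set at $z$ is at most $C\sigma^{-4n}K(z)$. Hence $|f(z)|^2\leqslant C\sigma^{-4n}K(z)\int_{V_z}|f|^2$. The relation $y\in V_z$ is symmetric, so Fubini's theorem and (2) give
$$\int_S|f|^2\psi\leqslant C\sigma^{-4n}\int_M|f(y)|^2\Big(\int_{S\cap U_y}K\psi\Big)dV(y)\leqslant C\|f\|^2.\qed$$

\sect{\S4 Comparison of metrics and distances}

\pf{Proof of Theorem 1} For (a) and (b), fix $x$ and identify $M$ with $\varphi_x(M)$. Then $x=0$ and $B_s\subset M\subset B$, where $s=s_M(x)\geqslant\sigma$. Let $|v|=1$, so that $g_C(0,v)\geqslant1$.

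\smallskip
(a). Lemma 1 and Proposition 3 give the first of the inequalities
$$g_B(0,v)\leqslant CL^{4/\alpha}K(0),\qquad K(0)\,g_B(0,v)\leqslant Cs^{-2n-2}.$$
The second follows from (1) and Cauchy's inequality on $B_s$. Multiplying them proves (a), with $A_n=2/\alpha=2(2n^2)^n$.

\smallskip
(b). The lower bound is Yau's Schwarz lemma [Ya]. It shows that every eigenvalue of $g_{KE}$ at $0$ is at least $2/(n+1)$. Their product is $e^{u(0)}$, which is at most $s^{-2n}$ because $B_s\subset M$. So each eigenvalue is at most $Cs^{-2n}$.

\smallskip
(c). Let $g$ be $g_B$ or $g_{KE}$, and fix $y\in M$. In the coordinates $\sigma^{-1}\varphi_y$, the domain lies between $B$ and $B_{1/\sigma}$. By monotonicity, the potential $\log K$ or $u$ has oscillation at most $CL$ on $B_{3/4}$.

On a complex line through $0$, write $g=\lambda^2|d\zeta|^2$, and let $E=\{|\zeta|\leqslant\frac12\}$. Jensen's formula gives $\int_E\lambda^2\leqslant CL$. Proposition 2 and (b) give $\lambda\leqslant C\sigma^{-n}$ on $E$. For $p\in E$, the average over $\zeta\in E$ of the $g$-length of the segment $[p,\zeta]$ is at most
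$$C\int_E\frac{\lambda(\zeta)}{|\zeta-p|}\,dA\leqslant C+C\Big(\int_E\lambda^2\Big)^{1/2}\Big(\log\frac1{\sigma^n}\Big)^{1/2}\leqslant CL.$$
Here we split the integral at $|\zeta-p|=\sigma^n$. So $E$ has $g$-diameter at most $CL$.

If $d_C(y,y')\leqslant\sigma/2$, then $|\varphi_y(y')|\leqslant\sigma/2$, and hence the $g$-distance from $y$ to $y'$ is at most $CL$. Cutting a path into pieces of Carath\'eodory length at most $\sigma/2$ proves (c). \qed

\sect{\S5 Examples}

Let $\Delta$ be the unit disc. Fix positive integers $m,j,l$, with $l\geqslant2$ if $m\geqslant2$, and put $k=l/j$. For small $t>0$ let
$$D=\{(z,w)\in\Delta\times\bC^m:\ |w|<1,\ |z||w|^k<t^k\}.$$
Constants may now depend on $m,j,l$, but not on $t$. Write $w=(w_1,w')$. By rotations, every point of $D$ is equivalent to one of the form $x=(z_0,\tau,0)$ with $z_0,\tau\geqslant0$. Put $\lambda=1$ if $\tau\leqslant4t$, and $\lambda=(t/\tau)^k$ otherwise.

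\begin{lemm}
There is an embedding $(Z,W,W')$ of $D$, bounded by $C$ and with $W'(x)=0$, whose image contains
$$\{|Z-Z(x)|<c\lambda,\ |W-W(x)|<ct,\ |W'|<ct\}.$$
If $\tau>4t$, then also $Z(x)=z_0$, $W(x)=0$ and $|Z||W+\tau|^k\leqslant Ct^k$. In particular $D$ is uniformly squeezing, with $\sigma\geqslant c\min(t,t^k)$.
\end{lemm}

\pf{Proof} For $0\leqslant a<1$ put
$$\mu_a(\xi)=\frac{\xi-a}{1-a\xi},\qquad h_a(\xi)=1+a\mu_a(\xi)=\frac{1-a^2}{1-a\xi}.$$
On $\Delta$ we have $\mathrm{Re}\,h_a>0$, $|h_a|\leqslant2$ and $\xi h_a(\xi)=\mu_a(\xi)+a$. Let $\zeta=z^jw_1^l/t^l\in\Delta$ and $a=\zeta(x)$. Define
$$(Z,W)=\begin{cases}\big(\mu_{z_0}(z),\ w_1h_a(\zeta)^{1/l}\big)&\text{if }\tau\leqslant4t,\\ \big(zh_a(\zeta)^{1/j},\ \mu_\tau(w_1)\big)&\text{if }\tau>4t.\end{cases}$$
Let $W'=w'h_a(\zeta)/\sqrt{1-a^2}$ if $a\geqslant\tau$, and $W'=w'h_\tau(w_1)/\sqrt{1-\tau^2}$ otherwise.

On $D$ we have $|\zeta||w|\leqslant|w_1|$, so $|w'|^2\leqslant\min(1-|\zeta|^2,1-|w_1|^2)$. This gives $|W'|\leqslant1$. The other upper bounds are immediate.

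The quantity $z^jW^l/t^l$ in the first case, and $Z^jw_1^l/t^l$ in the second, equals $\mu_a(\zeta)+a$. So $(Z,W)$ determines $\zeta$ and then $(z,w_1)$, and the map is injective.

We invert it by the same procedure on the stated set. There the quantity just mentioned is $a+O(c)$, so $\mu_a(\zeta)=O(c)$ and $h_a(\zeta)=1+O(c)$. For small $c$ the resulting point has $|z|<1$, $|w|\leqslant C(\tau+t)$ and $|z|^j(\tau+t)^l\leqslant Ct^l$. Moreover
$$1-|\zeta|^2\asymp1-a^2,\qquad1-|w_1|^2\asymp1-\tau^2,\qquad|w'|^2\leqslant Cc^2t^2\min(1-a^2,1-\tau^2).$$
Hence $|w|<1$, and
$$|z|^j|w|^l\leqslant t^l|\zeta|+C|z|^j(\tau+t)^{l-2}|w'|^2\leqslant t^l\big(|\zeta|+Cc^2(1-a^2)\big)<t^l.$$
So the point lies in $D$. \qed

\pf{Proof of Theorem 2} By Lemma 4, $L\leqslant C\log(1/t)$ on $D$. Put $r=t^{k/(k+1)}$. The domain $D$ contains $\{|z|<r,\ |w|<r\}$ and the disc $\Delta\times\{0\}$. Therefore
\begin{equation}
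s_D(z,0)\geqslant cr,\qquad g_K((z,0),\pd_z)\leqslant2\qquad\text{for }|z|\leqslant r/2.
\end{equation}

\smallskip
(a). Take $m=n-1$, $j=2$ and $l=m$, so that $k=m/2$. The slice of $D$ over $w$ is a disc of radius $\min(1,(t/|w|)^k)$. Integration gives $\|1\|^2\geqslant ct^{2k}$ and $\|z\|^2\leqslant Ct^{4k}\log(1/t)$. Monomials are orthogonal, so
\begin{equation}
g_B(0,\pd_z)=\frac{\|1\|^2}{\|z\|^2}\geqslant\frac{c\,t^{-2k}}{\log(1/t)}.
\end{equation}
Now $t^{-2k}=r^{-2(k+1)}=r^{-(n+1)}$. Letting $t\to0$ and using (3), we obtain $\beta\geqslant n+1$.

\smallskip
(b). Take $m=n-1$, $j\geqslant2$ and $l=mj-1$. Put $\epsilon=t^k$, $\eta=m/k-1>0$ and $\gamma=1/\log(1/\epsilon)$. Since $D$ contains the ellipsoid $|z/\epsilon|^2+|w|^2<1$, we have $e^{u(0)}\leqslant\epsilon^{-2}$.

On $\{z\neq0\}$, the local branches of $\Xi=2^{-1/2}(z^\gamma,(z/\epsilon)^{1/k}w)$ map $D$ into $B$. The function
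$$\phi=\log|\det\Xi'|^2-(n+1)\log(1-|\Xi|^2)$$
is single-valued, and
$$|\det\Xi'|^2=2^{-n}\gamma^2|z|^{2\gamma}\epsilon^{-2}|z/\epsilon|^{2\eta}.$$
So $\phi$ tends to $-\infty$ along $z=0$. Elsewhere it is plurisubharmonic and solves the same equation $\det(\phi_{i\bar j})=(n+1)^ne^\phi$ as $u$. Comparing complex Hessians at a maximum of $\phi-u_\nu$ gives $\phi\leqslant u_\nu$. Hence $\phi\leqslant u$.

It follows that $u(z,0)\geqslant u(0)+1$ on the circle $|z|=r_1$, where $r_1=\epsilon(C\log(1/\epsilon))^{1/\eta}$. By Jensen's formula, $u_{z\bar z}(z,0)\geqslant r_1^{-2}$ at some point with $|z|\leqslant r_1$. For small $t$ we have $r_1\leqslant r/2$. Since $\epsilon=r^{k+1}$, (3) forces $\beta\geqslant2(k+1)=2n-2/j$. Let $j\to\infty$.

\smallskip
(c). For $p\geqslant1$, consider the Thullen domain
$$E_p=\{(z,w)\in\Delta\times\bC^{n-1}:|w|<(1-|z|^2)^p\}.$$
Its automorphisms include the unitary maps in $w$ and the maps
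$$(z,w)\mapsto\Big(\frac{z-a}{1-\bar az},\ \frac{(1-|a|^2)^p}{(1-\bar az)^{2p}}\,w\Big),\qquad a\in\Delta.$$
So every point is equivalent to one of the form $(0,\tau,0)$. We have
$$\{2p|z|^2+|w|^2<1\}\subset E_p\subset B.$$
The standard automorphism of $B$ sending $(0,\tau,0)$ to $0$ preserves this ellipsoid. Thus $\sigma\geqslant(2p)^{-1/2}$.

Let $F$ be $\log K$ or $u$. By invariance,
$$F(z,w)=-(2+2p(n-1))\log(1-|z|^2)+F\big(0,(1-|z|^2)^{-p}w\big).$$
The last term is a convex increasing function of $\log|w|-p\log(1-|z|^2)$, so it is plurisubharmonic. Hence $g_B$ and $g_{KE}$ are at least $cp|dz|^2/(1-|z|^2)^2$.

On $\Delta\times\{0\}$, the distance $d_K$ is the Poincar\'e distance, which is unbounded, and $d_B,d_{KE}\geqslant c\sqrt p\,d_K$ there. Letting $p\to\infty$ gives $\beta\geqslant1$.

\smallskip
(d). Let $k=\lfloor(n-1)/3\rfloor$. The domains $E_p$ show that $\beta\geqslant2$, so assume $k\geqslant2$. Take $j=1$, $l=k$, $m=2k$ and $M=D\times\Delta^{n-2k-1}$. The estimate (4) applies, so it suffices to prove $\sigma\geqslant ct$ for $M$.

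Move the disc coordinates of the given point to $0$. If $\tau\leqslant4t$, Lemma 4 already gives the bound. If $\tau>4t$, let $y_1,\dots,y_k$ be $k$ of the disc coordinates, and put $y_0=y_{k+1}=0$. Replace $(Z,y_1,\dots,y_k)$ by
$$Y_i=\binom ki\,tZ\Big(\frac{W+\tau}t\Big)^{k-i}+ty_i+Wy_{i+1},\qquad0\leqslant i\leqslant k.$$
These functions are bounded by $C$, by Lemma 4. The binomial theorem and telescoping give
$$\sum_{i=0}^k(-W/t)^iY_i=tZ/\lambda.$$
For fixed $W$, this identity determines $Z$, and the equations for $i=k,\dots,1$ then determine $y_k,\dots,y_1$. So the substitution is invertible.

At the given point, $Y_i=\binom kit(z_0/\lambda)(t/\tau)^i$, where $z_0/\lambda<1$. Suppose that $W$ and all the $Y_i$ are within $c't$ of their values at this point. The identity gives $Z/\lambda=z_0/\lambda+O(c')$, and then successively $y_i=O(c')$. For small $c'$, Lemma 4 shows that the new embedding covers a ball of radius $c't$ about the image of the point. Hence $\sigma\geqslant ct$, and $\beta\geqslant2k$. \qed

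\sect{References}

\rf{BL} Berndtsson, B., Lempert, L., A proof of the Ohsawa-Takegoshi theorem with sharp estimates, J. Math. Soc. Japan 68 (2016), 1461--1472.

\rf{Bl} B\l ocki, Z., Estimates for the complex Monge-Amp\`ere operator, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\rf{BP} B\l ocki, Z., Pflug, P., Hyperconvexity and Bergman completeness, Nagoya Math. J. 151 (1998), 221--225.

\rf{Ch} Chen, B.-Y., Completeness of the Bergman metric on non-smooth pseudoconvex domains, Ann. Polon. Math. 71 (1999), 241--251.

\rf{CX} Chen, B.-Y., Xiong, Y., Quantitative hyperconvexity and the Bergman distance, arXiv:2610.34339.

\rf{CY} Cheng, S.-Y., Yau, S.-T., On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation, Comm. Pure Appl. Math. 33 (1980), 507--544.

\rf{DEL} Demailly, J.-P., Ein, L., Lazarsfeld, R., A subadditivity property of multiplier ideals, Michigan Math. J. 48 (2000), 137--156.

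\rf{DGZ1} Deng, F., Guan, Q., Zhang, L., Some properties of squeezing functions on bounded domains, Pacific J. Math. 257 (2012), 319--341.

\rf{DGZ2} Deng, F., Guan, Q., Zhang, L., Properties of squeezing functions and global transformations of bounded domains, Trans. Amer. Math. Soc. 368 (2016), 2679--2696; cited from arXiv:1302.5307.

\rf{DF} Diederich, K., Forn\ae ss, J. E., Boundary behavior of the Bergman metric, arXiv:1504.02950.

\rf{Ha} Hahn, K. T., Inequality between the Bergman metric and Carath\'eodory differential metric, Proc. Amer. Math. Soc. 68 (1978), 193--194.

\rf{He} Herbort, G., The Bergman metric on hyperconvex domains, Math. Z. 232 (1999), 183--196.

\rf{LSY} Liu, K., Sun, X., Yau, S.-T., Canonical metrics on the moduli space of Riemann surfaces I, J. Differential Geom. 68 (2004), 571--637.

\rf{MY} Mok, N., Yau, S.-T., Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, Proc. Sympos. Pure Math. 39 (1983), 41--59.

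\rf{NT} Nikolov, N., Trybu\l a, M., Estimates for the squeezing function near strictly pseudoconvex boundary points with applications, arXiv:1808.07892.

\rf{OT} Ohsawa, T., Takegoshi, K., On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987), 197--204.

\rf{Sk} Skoda, H., Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids, Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 545--579.

\rf{Ya} Yau, S.-T., A general Schwarz lemma for K\"ahler manifolds, Amer. J. Math. 100 (1978), 197--203.

\rf{Ye} Yeung, S.-K., Geometry of domains with the uniform squeezing property, Adv. Math. 221 (2009), 547--556.

\rf{Ze} Zeriahi, A., Volume and capacity of sublevel sets of a Lelong class of plurisubharmonic functions, Indiana Univ. Math. J. 50 (2001), 671--703.

\rf{Zi} Zimmer, A., Weakly holomorphic homogeneous regular manifolds, arXiv:2503.17848.

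\end{document}
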